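\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Positivity without effectivity for Richardson cells]
{Positivity without effectivity for\\ Chern classes of Richardson cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Richardson cell is the transversal intersection of two opposite Schubert cells. Kumar conjectured that its Chern-Schwartz-MacPherson class is Schubert positive in the ambient flag manifold. We show that this positivity cannot come from effective cycles in the closure of the cell, as it does for Schubert cells: for $SL_{15}$ there is a Richardson cell whose class is not even a limit of effective classes in its closure. We also prove an induction theorem for Kumar's conjecture, valid in all Lie types. It yields the conjecture for an infinite family of cells which contains the non-effective example. The general case remains open. The proofs use the intersection formula for transversal constructible functions, together with degenerations to cycles stable under a solvable group.
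\end{abstract}

\maketitle

\section{Introduction}
Let $X=G/B$ be the flag manifold of a simply connected semisimple complex group, with maximal torus $T\subset B$, opposite Borel subgroup $B^-$ and Weyl group $W$. For $u,v\in W$, the Schubert cells $C_u=BuB/B$ and $C^v=B^-vB/B$ are strata of two transversal Whitney stratifications. Their intersection $R^\circ_{v,u}=C^v\cap C_u$ is a \emph{Richardson cell}, and its closure $R_{v,u}$ is a \emph{Richardson variety}. Sch\"urmann's intersection formula \cite[Thm.1.2]{Sch} for MacPherson's Chern class transformation $c_*$ \cite{MP} gives
\begin{equation}\label{intro1}
c_{v,u}:=c_*(1_{R^\circ_{v,u}})=c(TX)^{-1}\cap\bigl(c_*(1_{C^v})\cdot c_*(1_{C_u})\bigr)\in H_*(X)\:.
\end{equation}
Here $H_*$ denotes the Chow group with rational coefficients. For a smooth variety we write $H^*$ for the same group graded by codimension.

The class of a Richardson cell is already defined in the Chow group of its closure. So there are two ways to ask for its positivity.

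\begin{defn}
The cell $R^\circ_{v,u}$ is \emph{positive}, if $c_{v,u}\in H_*(X)$ is a non-negative combination of Schubert classes. It is \emph{effective}, if $c_*(1_{R^\circ_{v,u}})\in H_*(R_{v,u})$ is a non-negative combination of classes of subvarieties of $R_{v,u}$. We call $u\in W$ \emph{positive}, if $R^\circ_{v,u}$ is positive for all $v\in W$.
\end{defn}

Effective cells are positive. For Schubert cells the two corresponding notions agree. That they hold was shown by Huh \cite{Huh} for Grassmannians, and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in general. Huh even represents each homogeneous component by an irreducible subvariety; see \cite{LSY} for arbitrary flag manifolds.

Kumar \cite[Conj.B]{Ku} conjectured that all Richardson cells are positive. His evidence was computer calculations by Rim\'anyi for $SL_5$ and by Mihalcea in rank two. Fan, Guo and Xiong \cite{FGX} proved, in type $A$, that the coefficients belonging to Schur polynomials of hook shape are non-negative, as well as a weaker monomial positivity. A consequence of the conjecture for Euler characteristics of triple intersections was established by Sch\"urmann, Simpson and Wang \cite{SSW}. Formulas for the classes of projected Richardson cells are given in \cite{FGSX}.

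The natural way to attack the conjecture is to construct effective cycles, as for Schubert cells. Our first result shows that such cycles do not exist in general.

\begin{thm}\label{main1}
Let $G=SL_{15}$ and, in one-line notation,
\begin{align*}
u&=(12,15,1,2,3,4,5,6,7,8,9,10,11,13,14)\:,\\
v&=(1,4,2,3,7,5,6,10,8,9,13,11,12,14,15)\:,
\end{align*}
so that $\dim R_{v,u}=16$. There is a linear form on $H_{14}(R_{v,u})$ which is non-negative on all $14$-dimensional subvarieties and takes the value $-1$ on $c_{14}(1_{R^\circ_{v,u}})$.
\end{thm}

So this class is not effective, and it is not a limit of effective classes. The failure already occurs for an open positroid variety in the Grassmannian $Gr(2,15)$.

Our second result proves positivity without producing cycles. We degenerate the Schubert variety against which the Chern class is tested, after transporting it to a smaller group.

\begin{thm}\label{main2}
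Let $G$ be arbitrary, and let $s,t$ be simple reflections such that $st$ has order three. Assume that $t$ does not occur in a reduced word of $u\in W$. If $u$ and $us$ are positive, then all six elements of the coset $u\la s,t\ra$ are positive.
\end{thm}

\begin{cor}\label{cor-intro}
Let $G=SL_n$, and let $u\in S_n$ satisfy $u(i)\geq i-2$ for all $i$. Then Kumar's conjecture holds for $R^\circ_{v,u}$, for every $v\in S_n$. In particular the cell of Theorem \ref{main1} is positive but not effective.
\end{cor}

The corollary concerns all Schubert coefficients in all degrees. It applies for example to every Grassmannian permutation $u$ with descent at $2$, and so to the Richardson models of all open positroid varieties of rank two.

Finally we show in Proposition \ref{hodge} that the non-effective class, on a resolution of the positroid variety, is still non-negative on every surface in general position. The reason is the Hodge index theorem, which is a quadratic inequality.

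We neither prove nor disprove Kumar's conjecture in general. Remark \ref{limit} explains where the argument for Theorem \ref{main2} stops.

\section{Adding a simple reflection}
In this section we prove Theorem \ref{main2} and Corollary \ref{cor-intro}. Two classical facts about moving cycles are used.
\begin{itemize}
\item[(K)] (Kleiman \cite{Kl}) Let $q:Z\to X$ be a morphism from a variety, and let $f\in H^*(X)$ be a Schubert class. Then $q^*f\cap[Z]$ is represented by an effective cycle.
\item[(H)] (Hirschowitz \cite{Hi}, see also \cite{FMSS}) Let a connected solvable linear group act on a projective variety. Then every effective cycle is rationally equivalent to an effective cycle whose components are stable under the group.
\end{itemize}

The Weyl group acts on the ring $H^*(X)$, which is generated by first Chern classes of line bundles. For a simple reflection $s$, let $\pi_s:X\to G/P_s$ be the corresponding $\bP^1$-bundle. Then $\partial_s=\pi_s^*\pi_{s*}$ is the divided difference operator, and
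\begin{equation}\label{leibniz}
\partial_s(gf)=g\,\partial_sf+\partial_sg\cdot sf\:.
\end{equation}
We write $\la\gamma,f\ra=\deg(f\cap\gamma)$. So $R^\circ_{v,u}$ is positive if and only if $\la c_{v,u},f\ra\geq0$ for all Schubert classes $f$.

Put $c_u=c_*(1_{C_u})$. Aluffi and Mihalcea \cite{AM} proved that $c_{us}=(\partial_s-s)c_u$ for all $u$ and $s$. For the intersection pairing, $\partial_s$ is self-adjoint and $s$ has adjoint $-s$. Therefore
\begin{equation}\label{AM}
\la c_{us},f\ra=\la c_u,(\partial_s+s)f\ra\:.
\end{equation}
Together with (\ref{intro1}) this gives the following well-known recursion.

\begin{lem}\label{rec}
For all $u,v\in W$, all simple reflections $s$ and all $f\in H^*(X)$,
$$\la c_{v,us},f\ra=\la c_{v,u},\partial_sf\ra+\la c_{vs,u},sf\ra\:.$$
\end{lem}

\begin{proof}
Let $g^v=c(TX)^{-1}c_*(1_{C^v})$, so that $c_{v,u}=g^v\cap c_u$. Then
$$\la c_u,g^v\ra=\chi(R^\circ_{v,u})=\delta_{u,v}\:,$$
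since the Euler characteristic counts the $T$-fixed points. So $(g^v)$ is the basis dual to $(c_u)$, and (\ref{AM}) gives $(\partial_s+s)g^v=g^{vs}$. By (\ref{leibniz}),
$$(\partial_s+s)(g^vf)=g^v\,\partial_sf+g^{vs}\cdot sf\:.$$
Now apply (\ref{AM}) to $g^vf$.
\end{proof}

Fix $s,t$ as in Theorem \ref{main2}. Let $W'\subset W$ be generated by the simple reflections other than $t$, and let $L\supset T$ be the corresponding Levi subgroup. Its flag manifold $X'=L/B_L$, with $B_L=B\cap L$, is a Schubert variety of $X$. For $u\in W'$, the cell $R^\circ_{v,u}$ is empty unless $v\in W'$, and then it is a Richardson cell of $X'$. It is positive in $X$ if and only if it is positive in $X'$.

Let $Q=L\cap P_s$ and $Y=L/Q$. We consider the variety
$$V=X'\times_YX'\:,$$
with its two projections $p_1,p_2:V\to X'$ and the diagonal divisor $D\subset V$. Via $p_1^*$, the ring $H^*(V)$ is a free $H^*(X')$-module with basis $1,[D]$. In this basis
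\begin{equation}\label{basis}
p_2^*A=p_1^*(sA)+[D]\cdot p_1^*(\partial_sA)\quad\text{for }A\in H^*(X')\:.
\end{equation}
Indeed, both sides have the same image under $p_{1*}$ and the same restriction to $D$.

\begin{lem}\label{spherical}
Every effective class on $V$ can be written as
$$p_2^*A_2+p_1^*A_1+[D]\cdot p_1^*A_0\:,$$
where $A_0,A_1,A_2\in H^*(X')$ are non-negative combinations of Schubert classes.
\end{lem}

\begin{proof}
By (H) it suffices to consider $B_L$-stable subvarieties. Let $O\subset Y$ be a Schubert cell, with $T$-fixed point $y$. The stabilizer of $y$ in $B_L$ acts on the fiber $\bP^1$ of $X'\to Y$ through a Borel subgroup of $PGL_2$. This group has five orbits on $\bP^1\times\bP^1$. With $\infty$ its fixed point, their closures are
$$\bP^1\times\bP^1,\quad \{\infty\}\times\bP^1,\quad \bP^1\times\{\infty\},\quad\text{the diagonal},\quad\{(\infty,\infty)\}\:.$$
So there are five $B_L$-orbits over $O$. Since $p_1$ and $p_2$ are $\bP^1$-bundles, the closures of the first three are preimages of Schubert varieties under $p_1$ or $p_2$. The closures of the last two are Schubert varieties of $D\simeq X'$.
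\end{proof}

The next lemma transports Schubert classes from $X$ to $V$. In type $A$ it amounts to deleting one coordinate, an idea which goes back to Bergeron and Sottile \cite{BS}.

\begin{lem}\label{transport}
For every Schubert class $f\in H^*(X)$, the class
$$\Theta(f)=p_1^*\bigl((\partial_t\,sf)|_{X'}\bigr)+[D]\cdot p_1^*\bigl((\partial_t\partial_sf)|_{X'}\bigr)\in H^*(V)$$
is effective.
\end{lem}

\begin{proof}
The projection $X\to G/P_{s,t}$ is the bundle of flags $K_1\subset K_2\subset K_3=K$ in an irreducible homogeneous vector bundle $K$ of rank three. We choose $K$ so that the fibers of $\pi_t$ move $K_1$ and those of $\pi_s$ move $K_2$. Put $x_i=-c_1(K_i/K_{i-1})$. Then $f=f(x_1,x_2,x_3)$ is a polynomial with coefficients in $H^*(G/P_{s,t})$, and
$$\partial_t=\frac{1-t}{x_1-x_2}\:,\qquad \partial_s=\frac{1-s}{x_2-x_3}\:.$$

We have $Y\subset G/P_{s,t}$. The unipotent radical of $Q$ lies in that of $P_{s,t}$, so it acts trivially on the fiber of $K$. Hence $K|_Y=N\oplus E$, with $N$ of rank one and $E$ of rank two. Moreover $X'=\bP(E)$, where a line $\ell\subset E$ corresponds to the flag $N\subset N\oplus\ell$. The points of $V$ are pairs $(\ell,\ell')$ of such lines. Put
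$$e=-c_1(N),\quad a=-c_1(\ell),\quad b=-c_1(E/\ell),\quad a'=-c_1(\ell')\:.$$
Then $[D]=a'-b$, and $(x_1,x_2,x_3)$ restricts to $(e,a,b)$ on $X'$.

Let $p:F\to V$ be the flag bundle of $N\oplus E$, with its natural map $q:F\to X$. In $F$ consider the divisors
$$H=\{K_1\subset N\oplus\ell\}\quad\text{and}\quad H'=\{\ell'\subset K_2\}\:.$$
In each fiber of $p$ they are two different Schubert divisors, so they intersect properly. By (K), the class $p_*(q^*f\cdot[H]\cdot[H'])$ is effective. We claim that it equals $\Theta(f)$. We have
$$[H]=x_1-b\quad\text{and}\quad [H']=a'-x_3=(b-x_3)+[D]\:.$$
The map $H\to V$ is a tower of two $\bP^1$-bundles: first choose $K_1\subset N\oplus\ell$, and then $K_2\supset K_1$. So
$$p_*(q^*f\cdot[H])=p_1^*\bigl((\partial_t\partial_sf)|_{X'}\bigr)\:.$$
In general, $p_*$ is computed formally by dividing by $\prod_{i<j}(x_i-x_j)$ and summing over the six permutations $(x_1,x_2,x_3)$ of $(e,a,b)$. For the remaining term only the two permutations with $x_2=b$ contribute, and we get
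$$p_*\bigl(q^*f\cdot(x_1-b)(b-x_3)\bigr)=\frac{f(e,b,a)-f(a,b,e)}{e-a}=p_1^*\bigl((\partial_t\,sf)|_{X'}\bigr)\:.$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The coset is $\{u,us\}\cdot\{1,t,ts\}$, and the hypothesis is symmetric in $u$ and $us$. So it is enough to treat $ut$ and $uts$. Let $f$ be a Schubert class. Lemma \ref{rec} gives
\begin{align}
\la c_{v,ut},f\ra&=\la c_{v,u},\partial_tf\ra+\la c_{vt,u},tf\ra\:,\label{ut}\\
\la c_{v,uts},f\ra&=\la c_{vt,u},t\,\partial_sf\ra+\la c_{vst,u},tsf\ra+\Sigma\:,\label{uts}
\end{align}
where
$$\Sigma=\la c_{v,u},\partial_t\partial_sf\ra+\la c_{vs,u},\partial_t\,sf\ra\:.$$
A divided difference of a Schubert class is a Schubert class or zero. Each $y\in\{t,ts\}$ is the shortest element of $W'y$, so $gB_L\mapsto gyB$ defines a morphism $j_y:X'\to X$. It satisfies $j_y^*f=(yf)|_{X'}$, as one checks on line bundles. By (K), this class is a non-negative combination of Schubert classes. Since $u$ is positive, all terms on the right of (\ref{ut}) and (\ref{uts}) are non-negative, except possibly $\Sigma$.

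We have $\Sigma=0$ unless $v\in W'$. In that case decompose $\Theta(f)$ as in Lemma \ref{spherical}. Comparing coefficients by (\ref{basis}), we find
$$(\partial_t\,sf)|_{X'}=sA_2+A_1\quad\text{and}\quad(\partial_t\partial_sf)|_{X'}=\partial_sA_2+A_0\:.$$
The class $sA_2$ need not be Schubert positive. But Lemma \ref{rec} for $X'$ combines the two terms containing $A_2$ into one:
$$\Sigma=\la c_{v,us},A_2\ra+\la c_{vs,u},A_1\ra+\la c_{v,u},A_0\ra\:.$$
This is non-negative, because $u$ and $us$ are positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro}]
We use induction on $n$, the case $n\leq2$ being clear. Let $t=s_1$ and $s=s_2$, so that $W'\simeq S_{n-1}$ permutes $\{2,\dots,n\}$. The assumption gives $u^{-1}(1)\leq3$. Hence $u\in u'\{1,t,ts\}$, where $u'\in W'$ is obtained by moving the entry $1$ to the front.

Both $u'$ and $u's$ agree with $u$ in the positions $i\geq4$, and the condition $u(i)\geq i-2$ is empty for $i\leq3$. So both satisfy it as elements of $S_{n-1}$, and are positive by induction. Theorem \ref{main2} now shows that $u$ is positive.
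\end{proof}

\begin{rem}\label{limit}
A general $u\in S_n$ has the form $u's_1s_2\cdots s_k$ with $u'\in W'$. The analogue of $V$ then parametrizes a flag $F_\bullet$ together with a line in $F_k$. It still has finitely many Borel orbits. But for $k\geq3$ some of them are not given by a Schubert condition on a single flag. We do not know how to control their contribution.
\end{rem}

\section{A non-effective Chern class}
In this section we prove Theorem \ref{main1}. Split $\bC^{15}=V_1\oplus\dots\oplus V_5$ into five blocks of three consecutive coordinates. Indices of blocks are taken modulo $5$. Let $\Pi^\circ\subset Gr(2,15)$ consist of the row spaces of those $2\times15$ matrices in which
\begin{itemize}
\item no column is zero,
\item columns in the same block are parallel, and
\item columns in cyclically adjacent blocks are not parallel.
\end{itemize}
These conditions prescribe the ranks of all cyclic intervals of columns. So $\Pi^\circ$ is an open positroid variety. Let $\Pi$ be its closure.

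By \cite[Thm.5.9]{KLS}, every open positroid variety is the isomorphic image of a Richardson cell $R^\circ_{v,u}$, with $u$ Grassmannian, under the projection $F_\bullet\mapsto F_2$. For $\Pi^\circ$ these are the permutations of Theorem \ref{main1}. To read them off, let $E_\bullet$ be the standard flag. The flag in $C_u$ over a plane $F_2\in\Pi^\circ$ is given by $F_1=F_2\cap E_{12}$ and $F_i=F_2+E_{u(i)}$ for $i\geq3$, and $v$ lists its successive leftmost pivot columns.

Proper pushforward commutes with $c_*$ and preserves effective classes. So it suffices to construct the required linear form for $\Pi^\circ\subset\Pi$.

We work on a resolution of $\Pi$. Let $P=\prod_i\bP(V_i)\simeq(\bP^2)^5$, with tautological line bundles $L_i$ and hyperplane classes $h_i=-c_1(L_i)$. Consider the Grassmann bundle
$$M=Gr(2,L_1\oplus\dots\oplus L_5)\to P\:,$$
with tautological subbundle $\cS$, and the natural map $\rho:M\to\Pi$. The projection $\cS\to L_i$ is a section $\nu_i$ of $\cS^*\otimes L_i$. Put
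$$c=\tfrac12c_1(\cS^*),\qquad r=c^2-c_2(\cS^*),\qquad x_i=c-h_i\:.$$
Then the loci
$$Z_i=\{\nu_i=0\}\quad\text{and}\quad\Delta_{ij}=\{p_{ij}=0\}\:,\quad\text{where }p_{ij}=\nu_i\wedge\nu_j\:,$$
have the classes
\begin{equation}\label{classes}
[Z_i]=x_i^2-r\quad\text{and}\quad[\Delta_{ij}]=x_i+x_j\:.
\end{equation}

Let $Z=\bigcup_iZ_i$. Outside $Z$, the line $L_i$ is recovered as the image of $\cS$ in $V_i$. So $\rho$ maps $M\setminus Z$ isomorphically onto $\Pi\setminus\rho(Z)$. On $Z_i$ the line $L_i$ is arbitrary, so $\dim\rho(Z)\leq12$. The localization sequence therefore shows that $\rho_*$ induces an isomorphism
\begin{equation}\label{quotient}
H^2(M)\big/\la[Z_1],\dots,[Z_5]\ra\ \simeq\ H_{14}(\Pi)\:.
\end{equation}
Every $14$-dimensional subvariety of $\Pi$ is the birational image of a subvariety of $M$. The open set $M^\circ=\rho^{-1}(\Pi^\circ)\simeq\Pi^\circ$ is the complement of the five divisors $\Delta_{i,i+1}$ and of the preimages of the fifteen coordinate hyperplanes of $P$.

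\begin{lem}\label{gamma}
The codimension two component of $c_*(1_{M^\circ})\in H_*(M)$ is
$$\gamma=x_1x_2+x_2x_3+x_3x_4+x_4x_5+x_5x_1-r\:.$$
\end{lem}

\begin{proof}
Locally on $M\setminus Z$, the $\nu_i$ define five points $\xi_i\in\bP^1$, not all equal, and $\Delta_{i,i+1}$ is given by $\xi_i=\xi_{i+1}$. Any four of these equations are independent. Through a general point of $Z_i$ pass only $\Delta_{i-1,i}$ and $\Delta_{i,i+1}$. Their equations are the two coordinates of $\nu_i$ in the basis $\nu_{i-1},\nu_{i+1}$. As $M\to P$ is locally trivial together with these divisors, $M\setminus M^\circ$ has simple normal crossings outside a subset of codimension three.

Removing this subset does not change $H^2(M)$. The complement of a simple normal crossing divisor $\sum D_j$ has the class $c(TM)/\prod(1+D_j)$, see \cite{Al}. The factors coming from $P$ cancel, and the relative tangent bundle has the $K$-theory class $\sum_i\cS^*\otimes L_i-\cS^*\otimes\cS$. So $\gamma$ is the degree two part of
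$$\frac{\prod_i\bigl((1+x_i)^2-r\bigr)}{(1-4r)\prod_i(1+x_i+x_{i+1})}\:.$$
The logarithm of this series has no term of degree one. Its term of degree two is
$$-\sum_i(x_i^2+r)+4r+\frac12\sum_i(x_i+x_{i+1})^2=\sum_ix_ix_{i+1}-r\:.$$
This is the asserted class.
\end{proof}

A basis of $H^2(M)$ is given by $r$ and the quadratic monomials in $c,x_1,\dots,x_5$. So we can define a linear form $\lambda$ on $H^2(M)$ by
\begin{equation}\label{lambda}
\lambda(r)=1,\qquad\lambda(x_ix_j)=\delta_{ij},\qquad\lambda(c\,x_i)=\tfrac12,\qquad\lambda(c^2)=1\:.
\end{equation}
By (\ref{classes}) and Lemma \ref{gamma},
$$\lambda([Z_i])=0\quad\text{and}\quad\lambda(\gamma)=-1\:.$$
Thus $\lambda$ descends to $H_{14}(\Pi)$ by (\ref{quotient}), and Theorem \ref{main1} follows from the next lemma.

\begin{lem}\label{nef}
One has $\lambda([\Gamma])\geq0$ for every subvariety $\Gamma\subset M$ of codimension two.
\end{lem}

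\begin{proof}
By (H) we may assume that $\Gamma$ is stable under the diagonal torus of $GL_{15}$. Its image $P'\subset P$ is then a product of coordinate subspaces, of some codimension $k\leq2$. The stabilizer of a general point of $P'$ is connected, and acts on the fiber $Gr(2,5)$ through the full torus $T_5=(\bC^*)^5$. So the general fiber of $\Gamma\to P'$ is an irreducible $T_5$-stable subvariety $\Gamma_0\subset Gr(2,5)$ of codimension $2-k$.

Write $[\Gamma_0]\in H^*(M)$ for the class of the associated subbundle of $M\to P$. Its restriction to $P'$ is $\Gamma$. Hence $[\Gamma]$ is the product of $[\Gamma_0]$ and a monomial of degree $k$ in the $h_i$.

For $k=2$ we have $\lambda(h_ih_j)=\delta_{ij}\geq0$.

For $k=1$, the divisor $\Gamma_0$ is defined by a polynomial in the $p_{jl}$ whose monomials all have the same weight. So $[\Gamma_0]$ is a sum of classes $x_j+x_l$ with $j\neq l$, and
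$$\lambda\bigl(h_i(x_j+x_l)\bigr)=1-\delta_{ij}-\delta_{il}\geq0\:.$$

Finally let $k=0$, so that $\dim\Gamma_0=4$. If some $\nu_i$ vanishes on $\Gamma_0$, then $\Gamma=Z_i$ and $\lambda([\Gamma])=0$. Otherwise a general point of $\Gamma_0$ gives five points $\xi_i\in\bP^1$. Configurations with only two distinct points form a locus of dimension three. So at least three of the $\xi_i$ are distinct. Then the $T_5$-orbit has dimension four, and $\Gamma_0$ is its closure.

Since $\lambda$ is symmetric in the five indices, we may assume that $\xi_1,\xi_2,\xi_3$ are distinct and that every repeated point occurs among them. For $j=4,5$ define a hypersurface $H_j\supset\Gamma_0$ as follows.
\begin{itemize}
\item[(a)] If $\xi_j=\xi_i$ with $i\leq3$, let $H_j=\Delta_{ij}$. Its class is $x_i+x_j$.
\item[(b)] Otherwise let $H_j=\{p_{12}p_{3j}=\tau_j\,p_{13}p_{2j}\}$, with the appropriate cross-ratio $\tau_j\neq0,1$. Its class is $x_1+x_2+x_3+x_j$.
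\end{itemize}
On a hypersurface of type (b), if two of the points $\xi_1,\xi_2,\xi_3,\xi_j$ coincide, then three of them do.

Where all $\nu_i\neq0$ and $\xi_1,\xi_2,\xi_3$ are distinct, $H_4\cap H_5$ is the dense orbit of $\Gamma_0$. At any other point of $H_4\cap H_5$ with all $\nu_i\neq0$ there are only two distinct $\xi_i$, with one exception. If both $H_j$ are of type (b), they contain the closure $\Delta_{123}$ of the locus $\xi_1=\xi_2=\xi_3$. At a general point of it the linearized equations are
$$\xi_1-\xi_2=\tau_j(\xi_1-\xi_3)\:,\qquad j=4,5\:.$$
These are independent, since $\tau_4\neq\tau_5$. Thus the intersection is proper, and
$$[H_4]\cdot[H_5]=m[\Gamma_0]+\sum_im_i[Z_i]+\varepsilon[\Delta_{123}]\:,\qquad m>0\:,$$
where $\varepsilon=1$ if both $H_j$ are of type (b), and $\varepsilon=0$ otherwise.

If $\varepsilon=0$, then $m\,\lambda([\Gamma_0])=\lambda([H_4][H_5])\in\{0,1\}$. The product $[\Delta_{12}][\Delta_{13}]$ equals $[\Delta_{123}]+[Z_1]$, so that $\lambda([\Delta_{123}])=1$. For $\varepsilon=1$ we therefore get $m\,\lambda([\Gamma_0])=3-1>0$.
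\end{proof}

\begin{rem}
In codimension at most two, $M$ computes the $T_5$-equivariant Chow groups of $Gr(2,5)$. So the same proof applies to the open positroid variety
$$\{p_{12}\,p_{23}\,p_{34}\,p_{45}\,p_{15}\neq0\}\subset Gr(2,5)\:.$$
The codimension two part of its equivariant Chern class is not a non-negative combination of equivariant classes of $T_5$-stable subvarieties. Its ordinary class is nevertheless the Schubert positive class $\sigma_2+2\sigma_{1,1}$.
\end{rem}

We end by showing that the negativity of $\gamma$ cannot be detected by a surface in general position. Compare Ottem's hyperk\"ahler fourfolds \cite{Ot}, whose second Chern class is nef but not effective.

\begin{prop}\label{hodge}
Let $g:S\to M$ be a morphism from a smooth connected projective surface. Assume that the intersection of any two different divisors $\Delta_{ij}$ has finite preimage in $S$. Then $\deg g^*\gamma\geq0$.
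\end{prop}

\begin{proof}
We suppress $g^*$ and identify classes of codimension two with their degrees. By assumption, $[Z_i]\geq0$ and $[\Delta_{ij}][\Delta_{kl}]\geq0$ for $\{i,j\}\neq\{k,l\}$. Indeed, each is the top Chern class of a rank two bundle having a section with finitely many zeros. Put
$$d_i=[\Delta_{i-1,i+1}]\quad\text{and}\quad n_i=d_{i+2}\,d_{i+3}\geq0\:.$$
Expanding by (\ref{classes}), one finds for every $i$
$$\gamma=[Z_{i-1}]+d_i\cdot[\Delta_{i,i+1}]+n_i-d_i^2\:.$$
Suppose $\gamma<0$. Then $d_i^2>n_i\geq0$ for all $i$. Choose $i$ with $n_i$ minimal. Then
$$d_{i+2}^2\cdot d_{i+3}^2>n_{i+2}\,n_{i+3}\geq n_i^2=(d_{i+2}\,d_{i+3})^2\:.$$
This contradicts the Hodge index theorem.
\end{proof}

So the form $\lambda$ is the intersection product with a nef class of dimension two on the rational variety $M$, which is not a limit of non-negative combinations of such surfaces.

\end{document}
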